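\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\tG}{\tilde G}

\begin{document}
\title{\bf A short proof of the alternating PBW theorem\\
for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The positive part of $U_q(\widehat{\mathfrak{sl}}_2)$ can be realized as the
subalgebra $U$ of a $q$-shuffle algebra generated by two letters $x,y$.
Terwilliger proved that three families of alternating words in $x,y$ give a
PBW basis for $U$, whichever of the six orders is put on the families.
We give a short proof of this theorem, over any field and for any nonzero $q$
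that is not a root of unity. The proof uses only the definition of the
$q$-shuffle product. It needs no explicit straightening formulas, and it is
independent of Damiani's PBW theorem and Rosso's embedding theorem.
\end{abstract}

\section{Introduction}

Let $U^+_q$ denote the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$.
Rosso \cite{rosso} identified $U^+_q$ with the subalgebra $U$ of a $q$-shuffle
algebra that is generated by two letters $x,y$. While studying the $q$-Onsager
algebra, Terwilliger \cite{alt} was led to the words
\begin{align*}
x,\; xyx,\; xyxyx,\;\ldots \qquad
xy,\; xyxy,\; xyxyxy,\;\ldots \qquad
y,\; yxy,\; yxyxy,\;\ldots
\end{align*}
His main result \cite[Theorem~10.1]{alt} says that these words lie in $U$, and
that they form a PBW basis for $U$ when the three families are placed one
after another in any order. Our purpose is to give a simpler proof of this
result, which is Theorem~\ref{thm:main} below.
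\medskip

\noindent
The proof in \cite{alt} goes as follows. A long list of quadratic relations is
established, and from it a straightening formula is derived for each pair of
alternating words. These formulas involve a fourth family $yx, yxyx,\ldots$,
which is then eliminated by inverting a generating function. This shows that
the ordered monomials span $U$. Their linear independence is deduced from the
graded dimension of $U$, which is supplied by Damiani's PBW theorem
\cite{damiani} together with Rosso's embedding theorem.
\medskip

\noindent
Parts of this picture have since been clarified. Dependencies among the
quadratic relations were found in \cite{bas,compact}. Post and Terwilliger
\cite[Lemma~6.5]{PT} describe $U$ as the orthogonal complement of the
$q$-Serre ideal, and Ruan \cite[Section~3]{ruan} reads off from this that $U$
contains the alternating words. Zhu \cite{zhu} recently lifted the alternating
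PBW bases to the $q$-Onsager algebra, taking \cite[Theorems~10.1, 10.2]{alt}
as input. For the PBW theorem itself, the only proof known to us is the
original one.
\medskip

\noindent
Our argument has three ingredients. First, the words in each family commute
because their products obey a symmetric recursion. All but one of the other
relations that we need come from this fact by cancelling first letters.
Second, we do not straighten arbitrary products. We check only that the span
of the ordered monomials is closed under left multiplication by $x$ and $y$.
Third, we prove linear independence directly, by cutting each shuffle at a
point where the excess of $y$ over $x$ is as large as possible. This last
step replaces the theorems of Damiani and Rosso. A reader who grants those
theorems, as in \cite{alt}, can skip it.
\medskip

\noindent
We indicate what is borrowed. The relations in Section~3 are due to
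Terwilliger \cite[Propositions~5.7, 5.10, 5.11, 6.2, 8.1]{alt}. We prove all
of them here; for Lemma~\ref{lem:det} and Proposition~\ref{prop:inU} the
proofs are his. An induction that removes two letters at a time, as in
Lemma~\ref{lem:comm}, is used for other identities in \cite[Section~5]{ruan}.
Leading words and coproducts are familiar tools for proving independence in
shuffle algebras; see \cite{leclerc}. Our way of comparing words is modelled
on the string parametrization of \cite{BZ}.
\medskip

\noindent
Here is the plan of the paper. Section~2 recalls the $q$-shuffle algebra.
Section~3 contains the relations. Sections~4 and~5 treat spanning and linear
independence. In Section~6 we combine them to obtain the theorem.

\section{The $q$-shuffle algebra and its subalgebra $U$}

We first fix notation. Write $\mathbb N=\{0,1,2,\ldots\}$. Throughout,
$\mathbb F$ is an arbitrary field, and $q\in\mathbb F$ is nonzero and not a
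root of unity. Algebras are associative $\mathbb F$-algebras with $1$, and
subalgebras contain $1$.

\begin{definition}\rm
Let $\Omega$ be a linearly ordered subset of an algebra. An {\it ordered
monomial} is a product $a_1a_2\cdots a_n$ with $n\in\mathbb N$ and
$a_1\leq a_2\leq\cdots\leq a_n$ in $\Omega$; for $n=0$ the product is $1$.
We call $\Omega$ a {\it PBW basis} if the ordered monomials form a linear
basis for the algebra.
\end{definition}

\noindent
Let $\mathbb V$ be the vector space whose basis is the set of words in the
letters $x,y$, including the trivial word $1$. Juxtaposition means
concatenation. The {\it height} $h(u)$ of a word $u$ is its number of $x$'s
minus its number of $y$'s.

\begin{definition}\label{def:shuffle}\rm
(See \cite{rosso}.) A {\it shuffle} of words $u_1,\ldots,u_r$ is a way of
interleaving their letters that preserves the order within each $u_i$. Its
{\it weight} is the product of the scalars $q^{2h(a)h(b)}$, over all pairs
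consisting of a letter $a$ of $u_i$ and a letter $b$ of $u_j$ such that $i<j$
and $b$ is placed before $a$. The {\it $q$-shuffle product}
$u_1\star\cdots\star u_r$ is the sum over all shuffles of the weight times the
resulting word.
\end{definition}

\noindent
The case $r=2$ makes $\mathbb V$ an algebra, whose iterated products are given
by the general case. From now on, products and subalgebras refer to $\star$.
For subspaces $E,F$ of $\mathbb V$, let $E\star F$ be the span of the products
$e\star f$ with $e\in E$ and $f\in F$.

\begin{definition}\rm
We write $U$ for the subalgebra of $\mathbb V$ generated by $x,y$.
\end{definition}

\noindent
The algebra $U^+_q$ has generators $A,B$, subject to the $q$-Serre relation
\begin{align*}
A^3B-(q^2+1+q^{-2})(A^2BA-ABA^2)-BA^3=0
\end{align*}
and the same relation with $A,B$ exchanged. Rosso's theorem
\cite[Theorem~15]{rosso}, in the form quoted in \cite[Section~4]{alt}, says
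that $A\mapsto x$, $B\mapsto y$ defines an isomorphism $U^+_q\to U$. This
explains the interest of $U$, but no proof below depends on it.
\medskip

\noindent
We record three consequences of Definition~\ref{def:shuffle}. Sorting shuffles
by the source of the first letter, we find that for words $u=au'$ and $v=bv'$
with first letters $a,b$,
\begin{align}
u\star v=a(u'\star v)+q^{2h(u)h(b)}\,b(u\star v').
\label{eq:first}
\end{align}
Next, exchanging $x$ and $y$ gives an automorphism $\sigma$ of $\mathbb V$,
and reversing words gives an antiautomorphism $S$ of $\mathbb V$. Both
preserve $U$. Finally, let $\star'$ be the product defined using $q^{-1}$ in
place of $q$. Comparing the two weights of a shuffle of words $u,v$ we get
\begin{align}
u\star v=q^{2h(u)h(v)}\,v\star' u.
\label{eq:bar}
\end{align}

\section{Some relations for the alternating words}

In this section we recall the alternating words and obtain the few relations
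that will be needed.

\begin{definition}\rm
(See \cite[Definition~5.2]{alt}.) For $k\in\mathbb N$ define, by
concatenation,
\begin{align*}
W_{-k}=x(yx)^k,\qquad W_{k+1}=y(xy)^k,\qquad G_k=(yx)^k,\qquad \tG_k=(xy)^k.
\end{align*}
Apart from $G_0=\tG_0=1$, these words are called {\it alternating}. Let
$\mathcal W^-$, $\mathcal W^+$, $\mathcal G$, $\tilde{\mathcal G}$ be the
respective spans of the four families; the last two contain $1$.
\end{definition}

\noindent
Both $\sigma$ and $S$ exchange $G_k$ with $\tG_k$. The map $\sigma$ exchanges
$W_{-k}$ with $W_{k+1}$, while $S$ fixes these words. For $k\geq1$ we have
\begin{align*}
\tG_k=xW_k,\qquad W_k=y\tG_{k-1},\qquad
G_k=yW_{1-k},\qquad W_{1-k}=xG_{k-1}.
\end{align*}

\begin{lemma}\label{lem:comm}
Any two alternating words from the same family commute.
\end{lemma}
\begin{proof}
Let $k,\ell\geq1$. By (\ref{eq:first}),
\begin{align}
\tG_k\star\tG_\ell&=x\bigl(W_k\star\tG_\ell+\tG_k\star W_\ell\bigr),
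\label{eq:GG}\\
W_k\star W_\ell&=y\bigl(\tG_{k-1}\star W_\ell+q^2\,W_k\star\tG_{\ell-1}\bigr).
\label{eq:WW}
\end{align}
A second application of (\ref{eq:first}) gives
\begin{align*}
\tG_k\star\tG_\ell&=
xy\bigl(\tG_{k-1}\star\tG_\ell+\tG_k\star\tG_{\ell-1}\bigr)
+(1+q^{-2})\,xx\bigl(W_k\star W_\ell\bigr),\\
W_k\star W_\ell&=
yx\bigl(W_{k-1}\star W_\ell+W_k\star W_{\ell-1}\bigr)
+(1+q^{2})\,yy\bigl(\tG_{k-1}\star\tG_{\ell-1}\bigr),
\end{align*}
where any product involving $W_0$ is to be omitted. By induction on the total
length of the two factors, each right-hand side is symmetric in $k,\ell$.
This settles two of the families, and $\sigma$ carries them to the other two.
\end{proof}

\noindent
By Lemma~\ref{lem:comm}, the expressions in parentheses in (\ref{eq:GG}),
(\ref{eq:WW}) are symmetric in $k,\ell$. Thus for $k,\ell\geq1$,
\begin{align}
W_k\star\tG_\ell+\tG_k\star W_\ell&=W_\ell\star\tG_k+\tG_\ell\star W_k,
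\label{eq:s1}\\
\tG_{k-1}\star W_\ell+q^2\,W_k\star\tG_{\ell-1}
&=\tG_{\ell-1}\star W_k+q^2\,W_\ell\star\tG_{k-1}.
\label{eq:s2}
\end{align}

\begin{lemma}\label{lem:exch}
We have $\mathcal W^\pm\star\tilde{\mathcal G}
=\tilde{\mathcal G}\star\mathcal W^\pm$ and
$\mathcal W^\pm\star\mathcal G=\mathcal G\star\mathcal W^\pm$.
\end{lemma}
\begin{proof}
Let $k,\ell\geq1$. Use (\ref{eq:s1}), and then (\ref{eq:s2}) with $k+1$ in
place of $k$, to get
\begin{align*}
W_k\star\tG_\ell&\equiv W_\ell\star\tG_k\equiv W_{k+1}\star\tG_{\ell-1}
\pmod{\tilde{\mathcal G}\star\mathcal W^+},\\
\tG_\ell\star W_k&\equiv\tG_k\star W_\ell\equiv\tG_{\ell-1}\star W_{k+1}
\pmod{\mathcal W^+\star\tilde{\mathcal G}}.
\end{align*}
Iterating either line $\ell$ times we reach $W_{k+\ell}$, which lies in both
subspaces. Hence
$\mathcal W^+\star\tilde{\mathcal G}=\tilde{\mathcal G}\star\mathcal W^+$.
The other three equations are the images of this one under $\sigma$, $S$,
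$\sigma S$.
\end{proof}

\begin{lemma}\label{lem:y}
For $n\geq1$,
\begin{align}
(1-q^2)W_{n+1}&=\tG_n\star y-q^2\,y\star\tG_n=y\star G_n-q^2\,G_n\star y,
\label{eq:yG}\\
y\star W_{1-n}-W_{1-n}\star y&=(1-q^{-2})(G_n-\tG_n).
\label{eq:yW}
\end{align}
\end{lemma}
\begin{proof}
The first equation in (\ref{eq:yG}) is (\ref{eq:s2}) at $(k,\ell)=(1,n+1)$.
Applying $S$ gives the second expression for $(1-q^2)W_{n+1}$. Expand that
expression using (\ref{eq:first}), and cancel the first letter $y$. The result
is
\begin{align*}
(1-q^2)\tG_n=\bigl(G_n+q^2\,y\star W_{1-n}\bigr)
-q^2\bigl(W_{1-n}\star y+G_n\bigr),
\end{align*}
which is (\ref{eq:yW}).
\end{proof}

\noindent
The remaining relation says that a certain quantum determinant equals $1$.

\begin{lemma}\label{lem:det}
For $n\geq1$,
\begin{align}
\sum_{k=0}^{n}q^{-2k}\,G_k\star\tG_{n-k}
=\sum_{k=0}^{n-1}q^{-2k}\,W_{-k}\star W_{n-k}.
\label{eq:det}
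\end{align}
\end{lemma}
\begin{proof}
For $0\leq k\leq n-1$ put $\alpha_k=x(G_k\star W_{n-k})$ and
$\beta_k=y(W_{-k}\star\tG_{n-k-1})$. Put $\alpha_n=\beta_{-1}=0$. By
(\ref{eq:first}),
\begin{align*}
G_k\star\tG_{n-k}=\alpha_k+\beta_{k-1},\qquad\quad
W_{-k}\star W_{n-k}=\alpha_k+q^{-2}\beta_k.
\end{align*}
So each side of (\ref{eq:det}) equals
$\sum_{k=0}^{n-1}q^{-2k}(\alpha_k+q^{-2}\beta_k)$.
\end{proof}

\section{A factorization of $U$}

In this section we write $U$ as a product of three commutative subalgebras.

\begin{proposition}\label{prop:inU}
The alternating words belong to $U$.
\end{proposition}
\begin{proof}
Suppose that $U$ contains the alternating words of length less than $2n$; this
is true for $n=1$. Then $\tG_n+q^{-2n}G_n\in U$ by (\ref{eq:det}), and
$G_n-\tG_n\in U$ by (\ref{eq:yW}). Since $1+q^{-2n}\neq0$, we get
$G_n,\tG_n\in U$. Now $W_{n+1}\in U$ by (\ref{eq:yG}), and
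$W_{-n}=\sigma(W_{n+1})\in U$. This completes the induction.
\end{proof}

\begin{definition}\rm
Let $X$, $H$, $Y$ be the subalgebras generated by $\mathcal W^-$,
$\tilde{\mathcal G}$, $\mathcal W^+$ respectively. Let $K$ be the subspace
$\mathcal G+\tilde{\mathcal G}$.
\end{definition}

\noindent
The subalgebras $X,H,Y$ are commutative by Lemma~\ref{lem:comm}. Repeated use
of Lemma~\ref{lem:exch} gives
\begin{align}
H\star X=X\star H,\qquad H\star Y=Y\star H,\qquad K\star X=X\star K.
\label{eq:swap}
\end{align}

\begin{proposition}\label{prop:span}
The product of $X,H,Y$, taken in any of the six orders, is equal to $U$.
\end{proposition}
\begin{proof}
Put $M=X\star H\star Y$. Then $M\subseteq U$ by Proposition~\ref{prop:inU}.
The space $M$ is closed under left multiplication by $X$, and by
(\ref{eq:swap}) it is closed under right multiplication by both $H$ and $Y$.

The right-hand side of (\ref{eq:det}) lies in $M$. If
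$G_0,\ldots,G_{n-1}\in M$, then so do the terms on the left with $k<n$, and
hence $G_n\in M$. By induction $K\subseteq M$.

By (\ref{eq:yW}), the derivation $v\mapsto y\star v-v\star y$ sends each
generator of $X$ into $K$. It therefore sends $X$ into
\begin{align*}
X\star K\star X=X\star K\subseteq M.
\end{align*}
Since $X\star y\subseteq M$, we get $y\star X\subseteq M$, and so
$y\star M\subseteq M\star H\star Y\subseteq M$. We also have
$x\star M\subseteq M$ and $1\in M$. Therefore $M=U$.

By (\ref{eq:bar}), replacing $q$ by $q^{-1}$ leaves the subspaces $U,X,H,Y$
unchanged and reverses the order of their products. So the result for $q^{-1}$
reads $U=Y\star H\star X$. The other four orders follow from these two by
(\ref{eq:swap}).
\end{proof}

\section{Linear independence}

In this section we prove that the ordered monomials are linearly independent,
first for two families and then for three. Of the results in Sections~3 and~4,
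only Lemma~\ref{lem:comm} is used.

\begin{lemma}\label{lem:two}
For each finite multiset of alternating words that begin with $x$, form the
product of its members in some order. These products are linearly independent.
The same holds for the alternating words that end with $y$.
\end{lemma}
\begin{proof}
The {\it run sequence} of a word lists the lengths of its maximal blocks of
equal letters from left to right, followed by zeros. For instance, $xxyxxx$
has run sequence $(2,1,3,0,\ldots)$. We compare run sequences
lexicographically.

Let $u_1,\ldots,u_r$ be alternating words with a common first letter $a$, and
let $c_j$ be the number of them that have length at least $j$. We claim that
among the words with nonzero coefficient in $u_1\star\cdots\star u_r$, the
largest run sequence is $(c_1,c_2,\ldots)$. This is clear for $r=0$, so assume
$r\geq1$ and write $u_i=au_i'$. The first run of a shuffle contains at most
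one letter from each $u_i$. So its length is at most $r=c_1$, with equality
exactly when the $r$ initial letters are placed first. Summing over the orders
of these $r$ letters, we find that such shuffles contribute a power of $q$
times
\begin{align*}
\Bigl(\,\prod_{i=1}^r\bigl(1+q^2+\cdots+q^{2i-2}\bigr)\Bigr)\;
a^r\,(u_1'\star\cdots\star u_r').
\end{align*}
The scalar is nonzero because $q$ is not a root of unity. The nontrivial
$u_i'$ are alternating and begin with the letter other than $a$. The claim
follows by induction on total length.

Now take $a=x$. The sequence $(c_1,c_2,\ldots)$ determines the multiset
$\{u_1,\ldots,u_r\}$. So our products have distinct largest run sequences, and
are therefore linearly independent. For the last assertion apply $\sigma S$.
\end{proof}

\begin{proposition}\label{prop:ind}
Order the words $W_{-i}$, $\tG_{j+1}$, $W_{k+1}$ so that
$W_{-i}<\tG_{j+1}<W_{k+1}$ for all $i,j,k\in\mathbb N$. Then the ordered
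monomials are linearly independent.
\end{proposition}
\begin{proof}
Write each ordered monomial as $N\star P$, where $P$ collects the factors
$W_{k+1}$. The factors of $N$ begin with $x$, so the possible $N$ are linearly
independent by Lemma~\ref{lem:two}. The words $\tG_{j+1}$, $W_{k+1}$ end with
$y$, so the ordered monomials in these words are linearly independent as well.
Hence there is a linear map $\pi:\mathbb V\to\mathbb V$ that fixes every $P$,
and sends $T\star P$ to zero whenever $T$ is a nonempty product of words
$\tG_{j+1}$. By Lemma~\ref{lem:comm}, the order of the factors within $T$ and
within $P$ does not matter.

Suppose that there is a nontrivial linear relation among the $N\star P$.
Consider the $P$ that occur in it. Let $s$ be their largest number of factors,
and let $\ell$ be the largest total length of one with $s$ factors. Define a
linear map $\Delta:\mathbb V\to\mathbb V\otimes\mathbb V$ on words as follows.
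If $w=w'w''$ where $w'$ has length $\ell$ and height $-s$, then
$\Delta(w)=w'\otimes w''$. If there is no such $w'$, then $\Delta(w)=0$.
Cutting a shuffle in two gives a shuffle of prefixes and a shuffle of
suffixes, so
\begin{align}
\Delta(u_1\star\cdots\star u_r)=\sum q^{2\sum_{i<j}h(u_i'')h(u_j')}\,
(u_1'\star\cdots\star u_r')\otimes(u_1''\star\cdots\star u_r'').
\label{eq:cut}
\end{align}
The sum is over the factorizations $u_i=u_i'u_i''$ for which the prefixes
$u_i'$ have total length $\ell$ and total height $-s$.

Apply (\ref{eq:cut}) to a monomial $N\star P$ in the relation. A prefix of a
factor of $N$ has height $0$ or $1$, and in the first case it is some $\tG_j$
with $j\in\mathbb N$. A prefix of a factor of $P$ has height $-1$ or $0$, and
in the first case it is some $W_{k+1}$. Now $P$ has at most $s$ factors. So the
total height can be $-s$ only if $P$ has exactly $s$ factors and every prefix
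falls under its first case. The left tensor factor is then killed by $\pi$,
unless all the prefixes from $N$ are trivial. In that event all $\ell$ letters
come from $P$, and by the choice of $\ell$ they exhaust $P$.

Thus $(\pi\otimes{\rm id})\Delta$ sends $N\star P$ to a power of $q$ times
$P\otimes N$ if $P$ has $s$ factors and length $\ell$, and sends the other
monomials in the relation to zero. We obtain a nontrivial relation among the
tensors $P\otimes N$. This is impossible, since the $P$ are linearly
independent and so are the $N$.
\end{proof}

\section{The alternating PBW bases}

We can now prove \cite[Theorems~10.1, 10.2]{alt}.

\begin{theorem}\label{thm:main}
Give the words
\begin{align*}
\{W_{-i}\}_{i\in\mathbb N},\qquad
\{\tG_{j+1}\}_{j\in\mathbb N},\qquad
\{W_{k+1}\}_{k\in\mathbb N}
\end{align*}
any linear order in which the three families come one after another, in any of
the six possible arrangements. Then these words form a PBW basis for $U$. The
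same holds with $G_{j+1}$ in place of $\tG_{j+1}$.
\end{theorem}
\begin{proof}
For each such order, the ordered monomials span $U$ by Lemma~\ref{lem:comm}
and Proposition~\ref{prop:span}. Grade $U$ by length. The number of ordered
monomials of length $n$ is finite and does not depend on the order. By
Proposition~\ref{prop:ind}, it equals the dimension of the length $n$
component of $U$. So for each order, these monomials form a basis for that
component. For the last assertion apply $\sigma$.
\end{proof}

\noindent
We finish by recovering the description of the three families given in
\cite[Lemma~5.12]{alt}.

\begin{corollary}
Each of the words $W_{-i}$, $\tG_{j+1}$, $W_{k+1}$ commutes with precisely one
of the elements $x$, $\;q\,x\star y-q^{-1}y\star x$, $\;y$.
\end{corollary}
\begin{proof}
The three elements are $W_0$, $(q-q^{-3})\tG_1$, $W_1$. By
Lemma~\ref{lem:comm}, each commutes with its own family. Let $n\geq1$. The word
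$W_{1-n}$ does not commute with $y$, by (\ref{eq:yW}). Neither does $\tG_n$,
since (\ref{eq:yG}) would then give $W_{n+1}=\tG_n\star y$, contrary to
Theorem~\ref{thm:main}. Hence $W_n$ does not commute with $\tG_1$, by
(\ref{eq:s1}) at $(k,\ell)=(n,1)$. Applying $\sigma S$ gives the other three
cases.
\end{proof}

\end{document}
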